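# Testing against product states: error exponents at all rates and the exact order of the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrimination of $n$ copies of a bipartite quantum state from all i.i.d., or all permutation invariant, product states. Schmitt, Girardi and Burri expressed the reverse direct exponent of this problem through the doubly minimized Petz Rényi lautum information (PRLI), except at rates between a critical rate and the tumula information. We determine the exponent at every rate: it is the smallest Hoeffding exponent of a single product state. The PRLI formula is its convex envelope and can be strictly smaller. For full-rank states, we also determine the optimal error probability up to constant factors, at all but countably many rates below the tumula information. Its prefactor is governed by the volume of the nearly least favorable product states. In particular, the composite error can exceed the error for every single product state by a power of $n$.

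## I. Introduction

### A. Motivation and background

In correlation detection, one has to distinguish $\rho_{AB}^{\otimes n}$ from $\sigma_A^{\otimes n}\otimes\tau_B^{\otimes n}$ without knowing $\sigma_A$ and $\tau_B$. Write $\hat\beta_n(e^{-nR})$ for the least worst-case type-II error among tests with type-I error at most $e^{-nR}$. Schmitt, Girardi and Burri [1, Theorem 6] proved that

$$\lim_{n\to\infty}-\frac1n\log\hat\beta_n(e^{-nR})=\sup_{s\in(0,1)}\frac{1-s}{s}\big(L_s^{\downarrow\downarrow}(A:B)_\rho-R\big)\tag{1}$$

if $0<R<R^L_{1/2}$ or $R>T(A:B)_\rho$. Here $L_s^{\downarrow\downarrow}$ is the doubly minimized PRLI, $T$ is the tumula information, and $R^L_{1/2}$ is the rate at which the optimal order reaches $1/2$. Burri's formula for the direct exponent [2], which builds on [3–5], has a corresponding restriction. Both converses need a minimization over product states to be convex, and this fails beyond the order $1/2$. The missing range can be large: for a maximally entangled state it contains every positive rate.

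For probability distributions, Lapidoth and Pfister [6] found the entire trade-off between the two exponents. They showed that the generalized likelihood ratio test attains it, that it need not be convex, and that the Rényi expression is its biconjugate. Their solution uses joint types, which are unavailable for non-commuting states. Moreover, a quantum composite exponent can be strictly smaller than that of the worst pair of hypotheses [7]. Results for convex hypotheses [8] do not apply, since product states do not form a convex set.

One can also ask for the size of the error beyond its exponent. For simple quantum hypotheses, estimates up to constant factors were recently obtained by Cheng and Liu [9] and, at fixed type-I error, by Grootveld and Wilde [10]. Polynomial corrections for classical composite problems, based on a single projected likelihood ratio, appear in [11]. We know of no such result for quantum correlation detection at any rate.

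### B. Overview of results

Let $\mathcal P$ be the set of product states, and define

$$H_R(\xi):=\sup_{t\in(0,1)}\frac{1-t}{t}\big(D_t(\xi\|\rho_{AB})-R\big),\qquad E(R):=\min_{\xi\in\mathcal P}H_R(\xi).\tag{2}$$

Compared with (1), the two optimizations have been exchanged. We show that $E(R)$ is the reverse direct exponent for every state and every $R>0$ (Theorem 5). The right-hand side of (1) is the convex envelope of $E$ (Theorem 1), and (1) can fail in the missing range (Remark 6). The same method gives the direct exponent (Corollary 7).

We then determine the error up to constant factors (Theorem 8). The answer involves the optimal Rényi order $s$ and a number $J_n$, which counts the nearly optimal states in (2) at resolution $n^{-1/2}$. This sharpens (1) also for $R<R^L_{1/2}$ (Corollary 9). Table I compares the statements.

| Reference | States and rates | $\hat\beta_n(e^{-nR})$ |
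|---|---|---|
| [1] | any $\rho$; $R<R^L_{1/2}$ or $R>T(A:B)_\rho$ | exponent given by (1) |
| Theorem 5 | any $\rho$; any $R>0$ | $e^{-nE(R)+o(n)}$ |
| Theorem 8 | $\rho>0$; all but countably many $R<T(A:B)_\rho$ | $\asymp n^{-\frac1{2s}}J_n^{\frac{1-s}s}e^{-nE(R)}$ |
| Corollary 9 | any $\rho$; $R<R^L_{1/2}$ | $\asymp n^{-\frac1{2s}}e^{-nE(R)}$ |

*Table I. Results for the i.i.d. alternative. The first three rows also hold for the permutation invariant alternative, as does the last row if $\rho>0$.*

Achievability rests on a quantum generalized likelihood ratio test, which compares the eigenvalues of $\rho^{\otimes n}$ with one threshold for each pair of Young diagrams. For the sharp converse, we distribute the type-I error of an arbitrary test among the product states and apply a weighted form of the Nussbaum–Szkoła argument [12] to each share.

*Outline.* Section II fixes notation and lists the known results that we use. Section III treats the function $E$, and Section IV states the results on hypothesis testing. The proofs are in the appendices.

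## II. Preliminaries

All Hilbert spaces are finite-dimensional, and logarithms are natural. The constants $c,C>0$ depend only on $\rho$ and $R$ and may change from line to line. Estimates containing them are meant for large $n$.

| Symbol | Description |
|---|---|
| $\rho$, $\rho_n$ | the state $\rho_{AB}$ and its power $\rho^{\otimes n}$ |
| $\xi=\sigma\otimes\tau$, $\xi_n$ | an element of $\mathcal P$ and its power $\xi^{\otimes n}$ |
| $k$ | $d_A^2+d_B^2-2$, the dimension of $\mathcal P$ |
| $\mathrm d\xi$, $\operatorname{vol}$ | Lebesgue measure on the pairs $(\sigma,\tau)$, normalized to total mass one |
| $\{X>y\}$ | spectral projection of $X$ for the interval $(y,\infty)$ |
| $a_n\asymp b_n$ | $cb_n\le a_n\le Cb_n$ |

*Table II. Notation.*

### A. Divergences

For $t\in(0,1)$, the Petz divergence is

$$D_t(\xi\|\rho)=\frac{\phi(t,\xi)}{t-1},\qquad \phi(t,\xi):=\log\operatorname{Tr}[\xi^t\rho^{1-t}]\le0 .$$

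It increases to the relative entropy $D$ as $t\to1$, and $D_0$ denotes its limit as $t\to0$. Powers are taken on the support. With

$$h_R(t,\xi):=-\frac{\phi(t,\xi)+(1-t)R}{t},\qquad \psi:=t\,\partial_t\phi-\phi,$$

we have $H_R(\xi)=\sup_th_R(t,\xi)$. For $\xi>0$,

$$\partial_th_R=\frac{R-\psi}{t^2},\qquad \partial_t\psi=t\,\partial_t^2\phi\ge0,\qquad\psi(0,\xi)=0.\tag{3}$$

The quantum Hoeffding bound [13] applies to any two states $\rho,\xi$ and any $R>D_0(\xi\|\rho)$. It says that the optimal type-II error for $\rho_n$ against $\xi_n$, at type-I error $e^{-nR}$, has exponent $H_R(\xi)$.

For positive semidefinite operators with spectral decompositions $X=\sum_xxP_x$ and $Z=\sum_zzQ_z$, put

$$N(X,Z):=\sum_{x,z}\min(x,z)\operatorname{Tr}[P_xQ_z]\le\operatorname{Tr}[X^{1-t}Z^t]\qquad(0<t<1).\tag{4}$$

The bounds of Nussbaum and Szkoła [12] and of Cheng and Liu [9] are, respectively,

$$\tfrac12N(X,Z)\le\min_{0\le\Lambda\le1}\big(\operatorname{Tr}[X(1-\Lambda)]+\operatorname{Tr}[Z\Lambda]\big)\le2N(X,Z).\tag{5}$$

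### B. Variants of the lautum information

Following [1], we write

$$L_s^{\downarrow\downarrow}(A:B)_\rho:=\min_{\xi\in\mathcal P}D_s(\xi\|\rho),\qquad T(A:B)_\rho:=\min_{\xi\in\mathcal P}D(\xi\|\rho),$$

and $R^L_{1/2}:=L_{1/2}^{\downarrow\downarrow}-\frac14\frac{\partial}{\partial s^-}L_s^{\downarrow\downarrow}\big|_{s=1/2}$.

### C. Permutation invariance

Schur–Weyl duality [14], applied to $A^n$ and $B^n$ separately, splits $A^nB^n$ into blocks labeled by pairs $\lambda=(\lambda^A,\lambda^B)$ of partitions of $n$. We pad the partitions with zeros to lengths $d_A$ and $d_B$. Let $\Pi_\lambda$ project onto the block $\lambda$. This block is the tensor product of an irreducible representation of $\mathrm U(A)\times \mathrm U(B)$, of dimension $d_\lambda$, and one of $S_n\times S_n$, of dimension $m_\lambda$.

The product of the two universal permutation invariant states [4, 15] is

$$\omega:=\int\xi_n\,\mathrm d\xi=\sum_\lambda\omega_\lambda\Pi_\lambda,\qquad\omega_\lambda=\frac{d_\lambda}{g_nm_\lambda},\tag{6}$$

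where $g_n=\binom{n+d_A^2-1}{n}\binom{n+d_B^2-1}{n}\le(n+1)^k$. A product $\eta$ of permutation invariant states on $A^n$ and $B^n$ has the form $\bigoplus_\lambda\eta_\lambda\otimes1/m_\lambda$. It therefore commutes with every $\Pi_\lambda$ and satisfies $\eta\le g_n\omega$.

## III. Properties

**Theorem 1 (Properties of $E$).** Let $\rho$ be any bipartite state.

(a) *Continuity:* The minimum in (2) is attained and equals the infimum over positive definite $\xi\in\mathcal P$. On $(0,\infty)$, the function $E$ is bounded, non-negative, non-increasing and continuous. It vanishes exactly for $R\ge T(A:B)_\rho$.

(b) *Convex envelope:* The largest convex function below $E$ on $(0,\infty)$ is the right-hand side of (1).

*Proof.* See Appendix A1. ∎

Let $\mathcal M_R$ be the set of minimizers in (2), and define

$$J_n:=n^{k/2}\operatorname{vol}\Big\{\xi\in\mathcal P:H_R(\xi)\le E(R)+\frac1n\Big\}.\tag{7}$$

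**Definition 2 (Regular rate).** A rate $R>0$ is *regular with order $s\in(0,1)$* if every $\xi\in\mathcal M_R$ is positive definite and satisfies $H_R(\xi)=h_R(s,\xi)$.

This definition requires neither uniqueness nor non-degeneracy of the minimizers.

**Theorem 3 (Properties of regular rates).**

(a) *Full-rank states:* If $\rho>0$, then $R\in(0,T(A:B)_\rho)$ is regular whenever $E$ is differentiable at $R$. At most countably many rates in this interval are not regular.

(b) *Low rates:* If $\rho_A,\rho_B>0$, then every $R\in(0,R^L_{1/2})$ is regular. Its order $s<1/2$ attains the supremum in (1), and $J_n\asymp1$.

(c) *Growth of $J_n$:* At a regular rate, $J_n\asymp n^{k/2-q}(\log n)^\ell$ for a rational $q\in(0,k/2]$ and an integer $\ell\ge0$. If $\mathcal M_R$ contains an $m$-dimensional submanifold, then $J_n\ge cn^{m/2}$. If $\mathcal M_R$ is such a submanifold and $H_R-E(R)\ge c\operatorname{dist}(\cdot,\mathcal M_R)^2$, then $J_n\asymp n^{m/2}$.

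*Proof.* See Appendix A3. ∎

## IV. Operational interpretation in binary quantum state discrimination

### A. Composite asymmetric hypothesis testing

The null hypothesis is $\rho_n$. As in [1], we consider the two alternatives

$$H_1^{\rm iid}=\{\xi_n:\xi\in\mathcal P\},\qquad H_1^{\rm sym}=\{\sigma_{A^n}\otimes\tau_{B^n}:\text{both factors permutation invariant}\}.$$

A test $0\le T_n\le1$ has errors $\alpha_n(T_n)=\operatorname{Tr}[\rho_n(1-T_n)]$ and $\beta_n(T_n)=\sup_{\eta\in H_1}\operatorname{Tr}[\eta T_n]$. Let $\hat\beta_n(\varepsilon)$ be the minimum of $\beta_n$ subject to $\alpha_n\le\varepsilon$. Define $\hat\alpha_n(\varepsilon)$ by exchanging the two errors.

A superscript iid, sym or $\xi$ specifies the alternative, where $\xi$ stands for $\{\xi_n\}$. Thus $\hat\beta_n^\xi\le\hat\beta_n^{\rm iid}\le\hat\beta_n^{\rm sym}$. These inequalities can be reversed at polynomial cost.

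**Proposition 4 (Reduction to one product state).** For every $n$ and $\varepsilon\in(0,1)$,

$$\hat\beta_n^{\rm sym}(8g_n\varepsilon)\le8g_n\sup_{\xi\in\mathcal P}\hat\beta_n^\xi(\varepsilon).$$

This remains true if $\rho_n$ is replaced by an arbitrary state on $A^nB^n$.

*Proof.* See Appendix B2. ∎

### B. Error exponents at all rates

**Theorem 5 (Reverse direct exponent).** For every $\rho$, every $R>0$, and both alternatives,

$$\lim_{n\to\infty}-\frac1n\log\hat\beta_n(e^{-nR})=\min_{\sigma_A,\tau_B}\ \sup_{s\in(0,1)}\frac{1-s}{s}\big(D_s(\sigma_A\otimes\tau_B\|\rho_{AB})-R\big)=E(R).$$

*Proof.* See Appendix B3. ∎

**Remark 6 (Failure of (1) in the missing range).** There is a two-qutrit state with $E(R)=\log2$ on $[2\log2,4\log2]$, for which the right-hand side of (1) is at most $\frac34\log2$ at $R=4\log2$. See Appendix B5. A classical example of non-convexity was given in [6].

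**Corollary 7 (Direct exponent).** Let

$$\tilde E(r):=\min_{\xi\in\mathcal P}\sup_{s\in(0,1)}\frac{1-s}s\big(D_s(\rho\|\xi)-r\big)\in[0,\infty].$$

For both alternatives, $-\frac1n\log\hat\alpha_n(e^{-nr})\to\tilde E(r)$ at every $r>0$ at which $\tilde E$ is left-continuous. This excludes at most countably many rates, and none if $\rho>0$.

*Proof.* See Appendix B4. ∎

### C. Exact order of the error

**Theorem 8 (Error up to constant factors).** Let $R$ be regular with order $s$. Then

$$\hat\beta_n^{\rm iid}(e^{-nR})\asymp n^{-\frac1{2s}}\,J_n^{\frac{1-s}{s}}\,e^{-nE(R)},\tag{8}$$

whereas

$$\sup_{\xi\in\mathcal P}\hat\beta_n^\xi(e^{-nR})\asymp n^{-\frac1{2s}}\,e^{-nE(R)}.\tag{9}$$

If $\rho>0$, then (8) also holds for $\hat\beta_n^{\rm sym}$.

*Proof.* See Appendix C. ∎

**Corollary 9 (Low rates).** For every $\rho$ and every $R\in(0,R^L_{1/2})$,

$$\hat\beta_n^{\rm iid}(e^{-nR})\asymp n^{-\frac1{2s}}\exp\Big(-n\,\frac{1-s}{s}\big(L_s^{\downarrow\downarrow}(A:B)_\rho-R\big)\Big),$$

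where $s\in(0,1/2)$ attains the supremum in (1).

*Proof.* Replace $A$ and $B$ by the supports of $\rho_A$ and $\rho_B$. This leaves $\hat\beta_n^{\rm iid}$ unchanged: tests can be compressed or extended by zero, and a compressed product state is a subnormalized product state. It leaves $L_s^{\downarrow\downarrow}$ unchanged by monotonicity under local channels. Now apply Theorems 3(b) and 8. ∎

**Remark 10 (Cost of unknown marginals).** Below $R^L_{1/2}$, ignorance of $\sigma_A$ and $\tau_B$ thus costs only a constant factor. At higher rates it can cost a power of $n$. Appendix B5 gives a two-qubit Werner state for which the ratio of (8) to (9) is at least $cn^{(1-s)/s}$.

We do not determine the order of the error at non-regular rates, or that of $\hat\beta_n^{\rm sym}$ for singular $\rho$. The exponent in these cases is given by Theorem 5.

## Appendix A: Proofs of properties

### 1. Proof of Theorem 1

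*Proof of (a).* As a supremum of continuous extended-valued functions, $H_R(\xi)$ is jointly lower semicontinuous in $(R,\xi)$. Since $\mathcal P$ is compact, the minimum is attained and $E$ is lower semicontinuous. Monotonicity is clear, and letting $t\to1$ gives $H_R\ge0$. Moreover, $H_R(\xi)=0$ if and only if $D(\xi\|\rho)\le R$.

Mixing both factors of $\xi$ with the maximally mixed state gives a positive definite product state $\xi_\epsilon\ge(1-\epsilon)^2\xi$. Operator monotonicity of $x^t$ yields $H_R(\xi_\epsilon)\le H_R(\xi)-2\log(1-\epsilon)$. So positive definite states suffice for the infimum.

For such a state, $R\mapsto H_R(\xi)$ is convex and bounded by $\log\|\xi^{-1}\|$, hence continuous. Therefore $E$ is bounded and upper semicontinuous. ∎

*Proof of (b).* We claim that $y-\frac{1-s}sR\le E(R)$ holds for all $R>0$ if and only if $y\le\frac{1-s}sL_s^{\downarrow\downarrow}$. Sufficiency follows from (2).

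For necessity, take $\xi>0$ and $R_0=\psi(s,\xi)\ge0$. By (3), $E(R)\le H_{R_0}(\xi)=h_{R_0}(s,\xi)$ for $R>R_0$. Letting $R\downarrow R_0$ gives $y\le\frac{1-s}sD_s(\xi\|\rho)$. Taking the infimum over $\xi$ proves the claim.

Since $E$ is bounded, its affine minorants have non-positive slope. A constant minorant is a supremum of minorants with negative slope. Hence the supremum of all affine minorants is the right-hand side of (1). ∎

### 2. Local structure at a regular rate

We need two facts from real analytic geometry. Let $f\ge0$ be real analytic on an open subset of $\mathbb R^k$, with non-empty compact zero set $\mathcal M$. Let $\mathcal K$ be a compact neighborhood of $\mathcal M$ in the domain.

- *Volume asymptotics* [16]: there are a rational $q>0$ and an integer $\ell\ge0$ such that $\operatorname{vol}\{x\in\mathcal K:f(x)\le\delta\}\asymp\delta^q(\log\frac1\delta)^\ell$ as $\delta\to0$.
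- *Łojasiewicz inequality* [17]: $\operatorname{dist}(\cdot,\mathcal M)\le Cf^\vartheta$ on $\mathcal K$ for some $\vartheta>0$.

Fix a regular rate $R$ with order $s$. Put $E=E(R)$, $a=R-E$, $b=(k+2)/s$, and

$$f(\xi):=\sup_{t\in(0,1)}t\,\big(h_R(t,\xi)-E\big)=\sup_{t\in(0,1)}\big[-\phi(t,\xi)-(1-t)a\big]-E.\tag{10}$$

**Lemma 11.** There is a compact neighborhood $\mathcal K$ of $\mathcal M_R$, consisting of positive definite product states, with the following properties.

(i) Near $\mathcal K$, the supremum in (10) is attained at a point $t_\xi\in(0,1)$ where $\partial_t\phi=a$ and $\partial_t^2\phi>0$. Both $t_\xi$ and $f$ are real analytic there, and $t_\xi=s$ on $\mathcal M_R$.

(ii) We have $0\le f\le H_R-E$ on $\mathcal P$, $f\ge c$ outside $\mathcal K$, and $H_R-E\le Cf$ on $\mathcal K$.

(iii) Theorem 3(c) holds, $c\le J_n\le n^{k/2}$, and $n^{k/2}\int_{\mathcal K}e^{-nf/2}\,\mathrm d\xi\le CJ_n$.

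(iv) On $\mathcal K$, $|t_\xi-s|\,b\log n\le\frac n2f(\xi)+C$.

*Proof.* The first form in (10) gives $0\le f\le H_R-E$, and it shows that $f>0$ outside $\mathcal M_R$. Since $f$ is lower semicontinuous, it is bounded away from zero outside any neighborhood of $\mathcal M_R$.

Let $\xi\in\mathcal M_R$. Then $t=s$ maximizes both $h_R$ and the expression in (10). Hence $\psi(s,\xi)=R>0$ and $\partial_t\phi(s,\xi)=a$. By (3), $\phi(\cdot,\xi)$ is not affine. It is the logarithm of a positive combination of exponentials, so $\partial_t^2\phi>0$.

The implicit function theorem now gives unique analytic solutions $t_\xi$ of $\partial_t\phi=a$ and $\hat t_\xi$ of $\psi=R$ near $\mathcal M_R$, both close to $s$. As $f\ge\hat t_\xi(H_R-E)$, this proves (i) and (ii).

Put $v(\delta)=\operatorname{vol}\{f\le\delta\}$. By (ii) and the volume asymptotics, $J_n\asymp n^{k/2}v(1/n)$. Since $f$ and $\nabla f$ vanish on $\mathcal M_R$, we have $f\le C\operatorname{dist}(\cdot,\mathcal M_R)^2$ on $\mathcal K$. A tube of radius $cn^{-1/2}$ around a compact piece of an $m$-dimensional submanifold has volume $\asymp n^{-(k-m)/2}$. This gives Theorem 3(c), where $m=0$ yields $J_n\ge c$ and $q\le k/2$.

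The volume asymptotics also give $v(j/n)\le Cj^qv(1/n)$ for $j\ge1$. Hence

$$\int_{\mathcal K}e^{-nf/2}\,\mathrm d\xi\le\sum_{j\ge1}e^{-(j-1)/2}v(j/n)\le Cv(1/n).$$

For (iv), the Łojasiewicz inequality gives $|t_\xi-s|\le Cf^\vartheta$. The left-hand side of (iv) is therefore bounded if $f\le n^{-1/2}$. Otherwise $nf/2\ge\sqrt n/2\ge b\log n$. ∎

### 3. Proof of Theorem 3

Part (c) was proved in Lemma 11.

*Proof of (a).* Let $x_0>0$ be the smallest eigenvalue of $\rho$. We have $E(R)>0$ and $h_R(t,\cdot)\le\frac{1-t}t\log\frac1{x_0}$. So there is $t_0<1$ with $h_R(t,\cdot)\le E(R)/2$ for all $t\ge t_0$.

Suppose that $\xi=\sigma\otimes\tau\in\mathcal M_R$ and that $\sigma|v\rangle=0$ for a unit vector $v$. Put $\xi'=((1-\epsilon)\sigma+\epsilon|v\rangle\langle v|)\otimes\tau$. For $t\le t_0$,

$$e^{\phi(t,\xi')}\ge(1-\epsilon)e^{\phi(t,\xi)}+x_0\epsilon^{t_0}\ge(1-\epsilon+x_0\epsilon^{t_0})\,e^{\phi(t,\xi)}.$$

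The last bracket exceeds $1$ for small $\epsilon$. Then $H_R(\xi')<E(R)$, a contradiction. The same argument applies to $\tau$, so all minimizers are positive definite.

For a minimizer, $\psi(0,\xi)=0<R<D(\xi\|\rho)=\psi(1,\xi)$. By (3), it has a unique optimal order $\hat t_\xi\in(0,1)$. The function $R'\mapsto H_{R'}(\xi)$ is differentiable at $R$ with slope $-(1-\hat t_\xi)/\hat t_\xi$, and it touches $E$ from above there.

If $R$ is not regular, two minimizers give different slopes, so $E$ is not differentiable at $R$. For a rational $y$ strictly between these slopes, $R'\mapsto E(R')-yR'$ has a strict local maximum at $R$. A real function has at most countably many strict local maxima, which proves the last claim. ∎

*Proof of (b).* We use Theorem 5, whose proof does not depend on Theorem 3. The function $s\mapsto\frac{1-s}s(L_s^{\downarrow\downarrow}-R)$ tends to $-\infty$ as $s\to0$. Its left derivative at $1/2$ is $4(R-R^L_{1/2})<0$. So its maximum over $(0,1/2]$ is attained at some $s<1/2$. By [1, Theorem 6] and Theorem 5, this maximum equals both the supremum in (1) and $E(R)$.

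For $\xi\in\mathcal M_R$ we obtain

$$E(R)=H_R(\xi)\ge h_R(s,\xi)\ge\tfrac{1-s}s(L_s^{\downarrow\downarrow}-R)=E(R).$$

Thus $s$ is optimal for $\xi$, and $\xi$ minimizes $D_s(\cdot\|\rho)$ on $\mathcal P$. By [1, Theorem 2(e),(g)], this minimizer $\xi_*=\sigma_*\otimes\tau_*$ is unique and positive definite. With $Q=e^{\phi(s,\xi_*)}$, it satisfies

$$\operatorname{Tr}_B[\rho^{1-s}\tau_*^s]=Q\sigma_*^{1-s},\qquad\operatorname{Tr}_A[\rho^{1-s}\sigma_*^s]=Q\tau_*^{1-s}.$$

In particular, $R$ is regular.

It remains to make the convexity argument of [3] quantitative. The map $(X,Y)\mapsto\operatorname{Tr}[\rho^{1-s}(X^{1/2}\otimes Y^{1/2})]$ is jointly concave [18]. Its tangent plane at $(\sigma_*^{2s},\tau_*^{2s})$ gives

$$e^{\phi(s,\xi)}\le\frac Q2\big(\operatorname{Tr}[\sigma_*^{1-2s}\sigma^{2s}]+\operatorname{Tr}[\tau_*^{1-2s}\tau^{2s}]\big)\le Q\big(1-c\|\xi-\xi_*\|_1^2\big).$$

The last step uses $D_{2s}(\sigma\|\sigma_*)\ge s\|\sigma-\sigma_*\|_1^2$, which follows from its classical form [19] by data processing. Hence $H_R(\xi)-E(R)\ge c\|\xi-\xi_*\|_1^2$, and part (c) gives $J_n\asymp1$. ∎

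## Appendix B: Proofs for the error exponents

### 1. A quantum generalized likelihood ratio test

Write $\rho_n=\sum_xxP_x$ and $\xi_n=\sum_zzQ_z$. In this subsection, $\rho_n$ may be any state. The first step below can be viewed as an operator form of the upper bound in (5).

**Lemma 12.** Let $W=\sum_\lambda w_\lambda\Pi_\lambda$ satisfy $\xi_n\le W$ for all $\xi\in\mathcal P$, and let $\gamma>0$. Put $G_\lambda=\{\gamma\rho_n>w_\lambda\}$ and $c_\lambda=w_\lambda/\omega_\lambda$. There is a test $T_n$ such that, for all $\eta\in H_1^{\rm sym}$,

$$\operatorname{Tr}[\eta T_n]\le2\sum_\lambda\operatorname{Tr}[\eta\Pi_\lambda G_\lambda],\qquad\gamma\alpha_n(T_n)\le2N(\gamma\rho_n,W).\tag{11}$$

Moreover, $\operatorname{Tr}[\xi_nT_n]\le2N(\gamma\rho_n,\xi_n)$ for all $\xi\in\mathcal P$, and

$$N(\gamma\rho_n,W)=\int\sum_\lambda c_\lambda\sum_{x,z}\min\Big(\gamma x\frac z{w_\lambda},\,z\Big)\operatorname{Tr}[P_xQ_z\Pi_\lambda]\,\mathrm d\xi.\tag{12}$$

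*Proof.* Put $Y=\sum_\lambda G_\lambda\Pi_\lambda$ and $\bar Y=1-Y$. These operators need not be self-adjoint. Consider the column operators

$$V_1=\begin{pmatrix}Y^\dagger\\\bar Y^\dagger\end{pmatrix},\qquad V_2=\begin{pmatrix}\bar Y\\-Y\end{pmatrix}.$$

We have $V_1^\dagger V_1=\frac12+2(Y-\frac12)(Y-\frac12)^\dagger\ge\frac12$, and likewise $V_2^\dagger V_2\ge\frac12$. Also $V_1^\dagger V_2=Y\bar Y-\bar YY=0$. By counting dimensions, the ranges of $V_1$ and $V_2$ are orthogonal complements. The upper left block of the sum of the two range projections is

$$Y^\dagger(V_1^\dagger V_1)^{-1}Y+\bar Y(V_2^\dagger V_2)^{-1}\bar Y^\dagger=1.$$

Let $T_n$ be the first summand. It is a test with $T_n\le2Y^\dagger Y$ and $1-T_n\le2\bar Y\bar Y^\dagger$.

Since $\eta$ commutes with all $\Pi_\lambda$, we have $\operatorname{Tr}[\eta Y^\dagger Y]=\sum_\lambda\operatorname{Tr}[\eta\Pi_\lambda G_\lambda]$. Since $\rho_n$ commutes with all $G_\lambda$,

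$$\gamma\operatorname{Tr}[\rho_n\bar Y\bar Y^\dagger]=\sum_\lambda\operatorname{Tr}[\gamma\rho_n(1-G_\lambda)\Pi_\lambda]\le N(\gamma\rho_n,W).$$

This proves (11).

Each $Q_z\Pi_\lambda$ is a projection, and it vanishes unless $z\le w_\lambda$. So only terms with $\gamma x>w_\lambda\ge z$ contribute to $\operatorname{Tr}[\xi_n\Pi_\lambda G_\lambda]$. This gives the bound on $\operatorname{Tr}[\xi_nT_n]$.

Finally, (6) gives $\Pi_\lambda=\frac{c_\lambda}{w_\lambda}\int\xi_n\Pi_\lambda\,\mathrm d\xi$. Inserting this into $N(\gamma\rho_n,W)=\sum_{x,\lambda}\min(\gamma x,w_\lambda)\operatorname{Tr}[P_x\Pi_\lambda]$ yields (12). ∎

For the remainder of Appendix B, take $W=g_n\omega$. Then $c_\lambda=g_n$, and $\eta\le W$ for all $\eta\in H_1^{\rm sym}$. Equations (11) and (12) give

$$\max\{\gamma\alpha_n(T_n),\ \beta_n^{\rm sym}(T_n)\}\le2N(\gamma\rho_n,W)\le2g_n\sup_{\xi\in\mathcal P}N(\gamma\rho_n,\xi_n).\tag{13}$$

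No Rényi order has been chosen in (13). It can therefore be chosen separately for each $\xi$, which is the gain over the achievability proof in [1].

### 2. Proof of Proposition 4

Let $y=\sup_\xi\hat\beta_n^\xi(\varepsilon)>0$ and $\gamma=y/\varepsilon$. By (5), $N(\gamma\rho_n,\xi_n)\le2(\gamma\varepsilon+y)=4y$ for every $\xi$. Now apply (13). ∎

### 3. Proof of Theorem 5

*Achievability.* Let $R'>R$ and $y<E(R')$, and put $\gamma=e^{n(R'-y)}$. For each $\xi$ there is a $t$ with $h_{R'}(t,\xi)\ge y$. For this $t$, (4) gives

$$N(\gamma\rho_n,\xi_n)\le\gamma^{1-t}e^{n\phi(t,\xi)}\le e^{-ny}.$$

By (13), $\beta_n^{\rm sym}(T_n)\le2g_ne^{-ny}$, and $\alpha_n(T_n)\le2g_ne^{-nR'}\le e^{-nR}$ for large $n$. Let $y\uparrow E(R')$ and then $R'\downarrow R$, using the continuity of $E$.

*Optimality.* For $\xi>0$ we have $D_0(\xi\|\rho)=0<R$. The Hoeffding bound and $\hat\beta_n^{\rm iid}\ge\hat\beta_n^\xi$ give

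$$\limsup_{n\to\infty}-\frac1n\log\hat\beta_n^{\rm iid}(e^{-nR})\le H_R(\xi).$$

The infimum over $\xi>0$ is $E(R)$ by Theorem 1(a). ∎

### 4. Proof of Corollary 7

We have $\tilde E(r)=\min_\xi\sup_t\frac{-\phi(t,\xi)-tr}{1-t}$. As in Appendix A1, $\tilde E$ is lower semicontinuous and non-increasing. It is therefore right-continuous, with at most countably many jumps. If $\rho>0$, it is an infimum of finite convex functions, so it is also upper semicontinuous and hence continuous.

For $r'>r$ and $y<\tilde E(r')$, put $\gamma=e^{n(y-r')}$. Then (4) gives $N(\gamma\rho_n,\xi_n)\le e^{-nr'}$ for all $\xi$. By (13), $\beta_n^{\rm sym}\le2g_ne^{-nr'}$ and $\alpha_n\le2g_ne^{-ny}$. So the exponent is at least $\tilde E(r)$.

If $0<r'<r$ and $\tilde E(r')<\infty$, a minimizer $\xi$ at $r'$ satisfies $D_0(\rho\|\xi)\le r'<r$. The Hoeffding bound, with the two states exchanged, bounds the exponent at $r$ by $\tilde E(r')$. Let $r'\uparrow r$. ∎

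### 5. Examples for Remarks 6 and 10

*A non-convex exponent.* Let $\Phi$ project onto $(|00\rangle+|11\rangle)/\sqrt2$. Put $\rho=(1-\epsilon)\Phi+\epsilon|22\rangle\langle22|$ with $\epsilon=2^{-10}$.

For $\xi=|00\rangle\langle00|$ we have $\phi(t,\xi)=(1-t)\log(1-\epsilon)-\log2$. Hence $E(R)\le\log2$ for $R\ge2\log2$. The choice $\xi=|22\rangle\langle22|$ gives $E(10\log2)=0$. So the convex envelope of $E$ is at most $\frac34\log2$ at $4\log2$.

For the lower bound, measure each copy with the projections $\Phi$, $|22\rangle\langle22|$ and their complement. Accept if the third outcome never occurs and the second occurs at most $n/2$ times. The type-I error is at most $2^n\epsilon^{n/2}=2^{-4n}$.

With $x=\langle2|\sigma|2\rangle$ and $y=\langle2|\tau|2\rangle$, we have $\operatorname{Tr}[\xi\Phi]\le(1-x)(1-y)/2$. Also $y^j(1-y)^{n-j}\le4^{-j}$ for $j\le n/2$. The type-II error is therefore at most

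$$\sum_{j\le n/2}\binom nj(xy)^j\Big(\frac{(1-x)(1-y)}2\Big)^{n-j}\le\sum_{j\le n/2}4^{-j}\,2^{j-n}\le2^{1-n}.$$

Theorem 5 gives $E(4\log2)\ge\log2$.

*A polynomial penalty.* Let $\Psi$ be the two-qubit singlet projection, and put $\rho=e^{5\Psi}/(e^5+3)$. If $\xi$ has Bloch vectors $\vec r$ and $-\vec r$, then

$$D(\xi\|\rho)=D(\tfrac14 1\|\rho)-\tfrac14|\vec r|^2+O(|\vec r|^4).$$

Hence $T(A:B)_\rho<D(\frac141\|\rho)$, so $H_R(\frac141)>0=E(R)$ at $R=T(A:B)_\rho$. By continuity, $\frac141\notin\mathcal M_R$ for all $R$ in an interval just below $T(A:B)_\rho$.

The set $\mathcal M_R$ is invariant under conjugation by $U\otimes U$. Every product state other than $\frac141$ has an orbit of dimension at least two. By Theorem 3, all but countably many rates in this interval are regular and have $J_n\ge cn$.

## Appendix C: Proof of Theorem 8

We keep the notation of Appendix A2. From now on, $W$ consists of the maximal likelihoods

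$$w_\lambda=\prod_i(\lambda^A_i/n)^{\lambda_i^A}\prod_j(\lambda^B_j/n)^{\lambda_j^B},$$

and we put $M_\xi:=\xi_nW^{-1}$. By (6),

$$\int M_\xi\,\mathrm d\xi=\sum_\lambda c_\lambda^{-1}\Pi_\lambda.\tag{14}$$

### 1. Estimates on the Schur–Weyl blocks

Let $p_*>0$ be a lower bound on the eigenvalues of $\sigma$ and $\tau$ for $\sigma\otimes\tau\in\mathcal K$. Call $\lambda$ *balanced* if all of its $d_A+d_B$ entries are at least $np_*/2$.

Let $X_j$ run through Hilbert–Schmidt orthonormal bases of the self-adjoint operators on $A$ and on $B$. Put

$$\tilde X_j=X_j-\operatorname{Tr}[\xi X_j],\qquad\Delta_\xi=\frac1n\sum_j\Big(\sum_{l=1}^n\tilde X_j^{(l)}\Big)^2,$$

where the superscript $(l)$ indicates the copy.

**Lemma 13.**

(i) $cn^{k/2}\le c_\lambda\le n^C$ for all $\lambda$, and $c_\lambda\le Cn^{k/2}$ for balanced $\lambda$.

(ii) $0\le M_\xi\le1$ for all $\xi\in\mathcal P$. If $\xi\in\mathcal K$ and $\lambda$ is not balanced, then $\|M_\xi\Pi_\lambda\|\le e^{-cn}$.

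(iii) For $\xi\in\mathcal K$, the operators $\xi_n$, $M_\xi$ and $\Delta_\xi$ commute, and $-\log M_\xi\le\Delta_\xi/p_*$.

*Proof.* All quantities are products or sums over the two parties. It suffices to treat one party, of dimension $d$.

The hook content formula gives $d_\lambda/m_\lambda=\frac1{n!}\prod_i\frac{(\lambda_i+d-i)!}{(d-i)!}$. By Stirling's formula, uniformly in $\lambda$,

$$c_\lambda^{-1}\asymp n^{-(d^2-1)/2}\prod_{i=1}^d\Big(\frac{\lambda_i+1}n\Big)^{d-i+1/2}.$$

This proves (i).

Let $\sigma$ have eigenvalues $p_1\ge\dots\ge p_d>0$. The block $\lambda$ has a basis of weight vectors for the eigenbasis of $\sigma$. Every weight $\nu$ satisfies $\sum_{i\le r}(\lambda_i-\nu_i)\ge0$ for all $r$, with equality for $r=d$. On a vector of weight $\nu$, the operator $-\log M_\xi$ takes the value

$$nD(\lambda/n\|p)+\sum_i(\lambda_i-\nu_i)\log p_i.\tag{15}$$

Summation by parts shows that the second term is non-negative. If $p_d\ge p_*$ and $\lambda_d<np_*/2$, the first term is at least $cn$. This gives (ii), with singular states covered by continuity.

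Suppose that $p_d\ge p_*$. The $\chi^2$ bound shows that the first term in (15) is at most $\|\lambda-np\|_2^2/(np_*)$. Summation by parts and $\log p_i-\log p_{i+1}\le(p_i-p_{i+1})/p_*$ show that the second is at most $\langle\lambda-\nu,p\rangle/p_*$.

The Casimir operator $\sum_j(\sum_lX_j^{(l)})^2$ acts on the block as $\sum_i\lambda_i(\lambda_i+d+1-2i)\ge\|\lambda\|_2^2$ [14]. Expanding the square in $\Delta_\xi$ shows that the same weight vector is an eigenvector of $\Delta_\xi$, with eigenvalue at least

$$\frac{\|\lambda\|_2^2}n-2\langle\nu,p\rangle+n\|p\|_2^2=\frac{\|\lambda-np\|_2^2}n+2\langle\lambda-\nu,p\rangle.$$

This proves (iii). ∎

### 2. Estimates for one product state

We use the tilting method of Bahadur and Ranga Rao [20], uniformly in $\xi$. Let $u>0$ satisfy $|\log u|\le b\log n$, and put

$$\gamma=ue^{na},\qquad\beta^*=n^{-1/2}u^{1-s}e^{-nE},\qquad Z_t(\xi)=\gamma^{1-t}e^{n\phi(t,\xi)}.$$

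All constants below are uniform in $u$. We will choose $u^s$ as a constant multiple of $J_n/\sqrt n$. This is admissible by Lemma 11(iii), and it gives $\beta^*$ the order of the right-hand side of (8).

For $\xi\in\mathcal K$, write $Z(\xi):=Z_{t_\xi}(\xi)=u^{1-t_\xi}e^{-n(E+f(\xi))}$. Parts (iv) and (ii) of Lemma 11 give

$$c\sqrt n\,\beta^*e^{-3nf(\xi)/2}\le Z(\xi)\le C\sqrt n\,\beta^*e^{-nf(\xi)/2}\qquad(\xi\in\mathcal K),\tag{16}$$

$$N(\gamma\rho_n,\xi_n)\le\inf_tZ_t(\xi)\le e^{-cn}\beta^*\qquad(\xi\notin\mathcal K).\tag{17}$$

Fix $\xi\in\mathcal K$ and $t=t_\xi$. Take orthonormal eigenbases $|i\rangle$ of $\rho_n$ and $|v\rangle$ of $\xi_n$, with eigenvalues $x_i$ and $z_v$. On the pairs with $x_i>0$, define a probability distribution and a random variable by

$$\mathbb P(i,v)=e^{-n\phi(t,\xi)}x_i^{1-t}z_v^t\,|\langle i|v\rangle|^2,\qquad S=\log(z_v/x_i)-na.$$

With $S'=S-\log u$,

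$$N(\gamma\rho_n,\xi_n)=Z(\xi)\,\mathbb E\big[\min(e^{-tS'},e^{(1-t)S'})\big].\tag{18}$$

The law of $S$ does not depend on the choice of bases. Product bases show that $S$ is a sum of $n$ i.i.d. variables. These are uniformly bounded, with mean $\partial_t\phi-a=0$ and variance $\partial_t^2\phi\ge c$.

By the Berry–Esseen theorem, $S$ falls into any unit interval with probability at most $C/\sqrt n$. The same theorem gives a constant $L$ such that

$$\mathbb P(\Omega)\ge n^{-1/2},\qquad\Omega:=\{|S'|\le L\}.\tag{19}$$

Summing (18) over unit intervals and using (16), we obtain

$$N(\gamma\rho_n,\xi_n)\le C\beta^*e^{-nf(\xi)/2}\qquad(\xi\in\mathcal K).\tag{20}$$

These estimates already give (9). By (5), (17) and (20), every $\xi$ admits a test with $\gamma\alpha_n+\beta_n^\xi\le C\beta^*$. For $\xi\in\mathcal M_R$, (5), (16), (18) and (19) show that every test has $\gamma\alpha_n+\beta_n^\xi\ge c\beta^*$. Now use

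$$\gamma e^{-nR}=\sqrt n\,u^s\beta^*,\tag{21}$$

with $\sqrt n\,u^s$ equal to a large constant for the upper bound and to a small constant for the lower bound.

### 3. Proof of achievability for the i.i.d. alternative

Take the test from Lemma 12, which applies by Lemma 13(ii). By (17) and (20), $\beta_n^{\rm iid}(T_n)\le C\beta^*$.

To bound the type-I error, split (12) into three parts and apply Lemma 13.

- The terms with $\xi\in\mathcal K$ and balanced $\lambda$ contribute at most $Cn^{k/2}\int_{\mathcal K}N(\gamma\rho_n,\xi_n)\,\mathrm d\xi$. By (20) and Lemma 11(iii), this is at most $CJ_n\beta^*$.
- For $\xi\in\mathcal K$ and unbalanced $\lambda$, we have $z/w_\lambda\le e^{-cn}$. These terms contribute at most $n^C\sup_{\mathcal K}N(e^{-cn}\gamma\rho_n,\xi_n)$. By (4) with $t=t_\xi$ and (16), this is $o(\beta^*)$.
- The terms with $\xi\notin\mathcal K$ contribute $o(\beta^*)$ by (17).

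Thus $\gamma\alpha_n(T_n)\le C_1J_n\beta^*$ for a constant $C_1$. Choose $u^s=C_1J_n/\sqrt n$. Then (21) gives $\alpha_n(T_n)\le e^{-nR}$, which proves the upper bound in (8). ∎

### 4. Proof of optimality

Let $T_n$ be any test with $\alpha_n(T_n)\le e^{-nR}$.

*Step 1: Distributing the type-I error.* Put $\alpha_\xi=\operatorname{Tr}[\rho_n(1-T_n)M_\xi(1-T_n)]\ge0$. By (14) and Lemma 13(i),

$$\int\alpha_\xi\,\mathrm d\xi\le Cn^{-k/2}e^{-nR}.$$

The set in (7) has volume $n^{-k/2}J_n$. It therefore contains a state $\xi$ with

$$\alpha_\xi\le C_2e^{-nR}/J_n.\tag{22}$$

Fix this state. It has $f(\xi)\le1/n$, so $\xi\in\mathcal K$. Put $t=t_\xi$.

*Step 2: A weighted Nussbaum–Szkoła bound.* Choose the basis $|v\rangle$ so that it also diagonalizes $M_\xi$ and $\Delta_\xi$, with eigenvalues $\mu_v\le1$ and $\kappa_v\ge0$. Using $T_n\ge T_n^2$ and $|y|^2+|y'|^2\ge\frac12|y+y'|^2$, we get

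$$\begin{aligned}\gamma\alpha_\xi+\operatorname{Tr}[\xi_nT_n]&\ge\sum_{i,v}\mu_v\big(\gamma x_i|\langle i|1-T_n|v\rangle|^2+z_v|\langle i|T_n|v\rangle|^2\big)\\&\ge\frac12\sum_{i,v}\mu_v\min(\gamma x_i,z_v)\,|\langle i|v\rangle|^2\\&\ge\frac12e^{-L}Z(\xi)\,\mathbb E[\mu1_\Omega].\end{aligned}\tag{23}$$

*Step 3: The weights cost only a constant factor.* We claim that

$$\mathbb E[\kappa1_\Omega]\le C/\sqrt n.\tag{24}$$

Put $\Gamma_\theta=e^{-\phi(t,\xi)-\mathrm i\theta a}\rho^{1-t-\mathrm i\theta}\xi^{t+\mathrm i\theta}$. Then $\varphi(\theta)=\operatorname{Tr}\Gamma_\theta$ is the characteristic function of one summand of $S$. So there is a constant $\delta\in(0,1/L]$ with $|\varphi(\theta)|\le e^{-c\theta^2}$ for $|\theta|\le\delta$. Expanding the square in $\Delta_\xi$ gives

$$\mathbb E[\kappa e^{\mathrm i\theta S}]=\operatorname{Tr}[\Gamma_\theta^{\otimes n}\Delta_\xi]=\sum_j\Big(\varphi^{n-1}\operatorname{Tr}[\Gamma_\theta\tilde X_j^2]+(n-1)\varphi^{n-2}\operatorname{Tr}[\Gamma_\theta\tilde X_j]^2\Big).\tag{25}$$

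We next show that $\operatorname{Tr}[\Gamma_0\tilde X_j]=O(n^{-1/2})$. Since $f$ is smooth and non-negative near $\mathcal K$, we have $|\nabla f|^2\le Cf\le C/n$ at $\xi$. By the optimality of $t_\xi$, $\nabla f=-\nabla_\xi\phi(t,\xi)$.

Put $Y_A=e^{-\phi(t,\xi)}\operatorname{Tr}_B[\rho^{1-t}\tau^t]$, and let $\mathcal D$ be the derivative of $\sigma\mapsto\sigma^t$. In the eigenbasis of $\sigma$, the map $\mathcal D$ multiplies matrix entries by divided differences of $x^t$. Hence it is self-adjoint, its inverse is uniformly bounded, and $\mathcal D(\sigma^{1-t})=t1$.

The gradient of $\phi$ with respect to $\sigma$ is the traceless part of $\mathcal D(Y_A)$. So $Y_A$ differs from a multiple of $\sigma^{1-t}$ by $O(n^{-1/2})$. For $X_j$ acting on $A$, we have $\operatorname{Tr}[\sigma\tilde X_j]=0$, and thus

$$\operatorname{Tr}[\Gamma_0\tilde X_j]=\operatorname{Tr}[Y_A\sigma^t\tilde X_j]=O(n^{-1/2}).$$

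The argument for $B$ is the same.

It follows that $|\operatorname{Tr}[\Gamma_\theta\tilde X_j]|\le C(n^{-1/2}+|\theta|)$. Therefore (25) is at most $C(1+n\theta^2)e^{-cn\theta^2}$ in modulus for $|\theta|\le\delta$.

The Fejér kernel $\chi(y)=\int_{-\delta}^\delta(1-|\theta|/\delta)e^{\mathrm i\theta y}\,\mathrm d\theta$ is non-negative, and it is at least $\delta/2$ on $[-L,L]$. Hence

$$\mathbb E[\kappa1_\Omega]\le\frac2\delta\,\mathbb E[\kappa\chi(S')]\le C\int_{-\delta}^{\delta}(1+n\theta^2)e^{-cn\theta^2}\,\mathrm d\theta\le\frac C{\sqrt n},$$

which is (24). Lemma 13(iii), Jensen's inequality, (19) and (24) now give

$$\mathbb E[\mu1_\Omega]\ge\mathbb P(\Omega)\exp\Big(-\frac{\mathbb E[\kappa1_\Omega]}{p_*\mathbb P(\Omega)}\Big)\ge\frac c{\sqrt n}.$$

*Step 4: Choice of $u$.* By Step 3, (16) and (23), we have $\gamma\alpha_\xi+\operatorname{Tr}[\xi_nT_n]\ge c_2\beta^*$ for a constant $c_2>0$. Choose $u^s=c_2J_n/(2C_2\sqrt n)$. Then (21) and (22) give $\gamma\alpha_\xi\le c_2\beta^*/2$. Hence $\beta_n^{\rm iid}(T_n)\ge c_2\beta^*/2$, which is the lower bound in (8). It also bounds $\hat\beta_n^{\rm sym}\ge\hat\beta_n^{\rm iid}$. ∎

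### 5. Proof of achievability for the permutation invariant alternative

Let $\rho>0$. We keep the test and the value of $u$ from Appendix C3 and show that $\beta_n^{\rm sym}(T_n)\le C\beta^*$. Note that $\rho$ is not a product state. Otherwise it would belong to $\mathcal M_R$ with $h_R(s,\rho)<0=H_R(\rho)$, contradicting regularity.

Let $\mathcal T$ be the average over conjugations by $S_n\times S_n$. Put

$$F_\lambda=\frac{2\gamma\rho_n}{\gamma\rho_n+w_\lambda}\ge G_\lambda,\qquad O_\lambda=\mathcal T(F_\lambda)\Pi_\lambda\ge0.$$

Every $\eta\in H_1^{\rm sym}$ is fixed by $\mathcal T$. By (11), it suffices to prove $\|O_\lambda\|\le C\beta^*$ for all $\lambda$.

*Step 1: An integral representation.* Let $U=U_A\otimes U_B$ be Haar distributed. For every operator $X$, Schur orthogonality gives

$$\mathcal T(X)\Pi_\lambda=\frac{d_\lambda}{m_\lambda}\int\operatorname{Tr}[XU^{\otimes n}]\,(U^\dagger)^{\otimes n}\Pi_\lambda\,\mathrm dU.$$

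Since $d_\lambda/m_\lambda=g_nw_\lambda/c_\lambda$, Lemma 13(i) yields

$$\|\mathcal T(X)\Pi_\lambda\|\le Cn^{k/2}w_\lambda\int\big|\operatorname{Tr}[XU^{\otimes n}]\big|\,\mathrm dU.\tag{26}$$

For $\xi,\xi'\in\mathcal K$, put $t=t_\xi$, $t'=t_{\xi'}$, $r=1-(t+t')/2$, and

$$K(\xi,\xi'):=\big\|M_\xi^{t/2}O_\lambda M_{\xi'}^{t'/2}\big\|=w_\lambda^{r-1}\big\|\mathcal T\big(\xi_n^{t/2}F_\lambda\,{\xi'_n}^{t'/2}\big)\Pi_\lambda\big\|.$$

Mellin inversion gives

$$F_\lambda=\int_{\mathbb R}\frac{(\gamma\rho_n/w_\lambda)^{r+\mathrm i\theta}}{\sin\pi(r+\mathrm i\theta)}\,\mathrm d\theta.$$

Since $r$ stays in a compact subset of $(0,1)$, the denominator has modulus at least $ce^{\pi|\theta|}$. Define the Hilbert–Schmidt unit vectors $y_\xi=e^{-\phi(t_\xi,\xi)/2}\rho^{(1-t_\xi)/2}\xi^{t_\xi/2}$. When we apply (26), the powers of $w_\lambda$ cancel, and

$$K(\xi,\xi')\le Cn^{k/2}\sqrt{Z(\xi)Z(\xi')}\iint e^{-\pi|\theta|}\,\big|\langle y_\xi,\rho^{\mathrm i\theta}y_{\xi'}U\rangle\big|^n\,\mathrm dU\,\mathrm d\theta.\tag{27}$$

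*Step 2: Integrating the overlap.* Take $U_A$ and $U_B$ modulo phases. We claim that $(\theta,U,\xi')\mapsto[\rho^{\mathrm i\theta}y_{\xi'}U]$ is an immersion of a $(2k+1)$-dimensional manifold into the projective space of operators on $AB$. It is the composition

$$(\theta,U,\xi')\ \mapsto\ (\zeta,[V])=\Big(\tfrac{1-t'}2+\mathrm i\theta,\ [\xi'^{\,t'/2}U]\Big)\ \mapsto\ [\rho^\zeta V],$$

where $[V]\in\mathrm{PGL}(A)\times\mathrm{PGL}(B)$.

The first map has a smooth left inverse: $\zeta$ determines $\theta$ and $t'$, and the polar decomposition of $V$ then determines $\xi'$ and $U$.

A tangent vector annihilated by the second map gives a relation $\dot\zeta\log\rho+X_A\otimes1+1\otimes X_B\in\mathbb C1$, where $\dot VV^{-1}=X_A\otimes1+1\otimes X_B$. Since $\rho$ is not a product state, $\dot\zeta=0$. Then $X_A$ and $X_B$ are scalars, so the tangent vector vanishes. This proves the claim.

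Restrict to the compact set with $\theta\in[0,1]$ and $\xi'\in\mathcal K$. It is covered by finitely many charts on which the immersion is bi-Lipschitz for the metric $\sqrt{1-|\langle\cdot,\cdot\rangle|^2}$. So the preimage of any ball of radius $\epsilon$ has measure at most $C\epsilon^{2k+1}$. At distance $\epsilon$, the $n$th power of the overlap is at most $e^{-n\epsilon^2/2}$. Hence, uniformly in the unit vector $y$,

$$\int_{\mathcal K}\int_0^1\!\!\int\big|\langle y,\rho^{\mathrm i\theta}y_{\xi'}U\rangle\big|^n\,\mathrm dU\,\mathrm d\theta\,\mathrm d\xi'\le Cn^{-k-1/2}.$$

The same bound holds for $\theta\in[j,j+1]$, since the unitary $\rho^{\mathrm ij}$ can be absorbed into $y$. Summing over $j\in\mathbb Z$ in (27) and using (16), we obtain

$$\sup_{\xi\in\mathcal K}\int_{\mathcal K}K(\xi,\xi')\,\mathrm d\xi'\le Cn^{-k/2}\beta^*.\tag{28}$$

*Step 3: Bounding the norm.* By (14), $\Pi_\lambda=\Pi'+\Pi''$, where $\Pi'$ and $\Pi''$ are the integrals of $c_\lambda M_\xi\Pi_\lambda$ over $\mathcal K$ and over its complement. Let $v$ be a unit vector in the block $\lambda$. The symmetry of $K$, the arithmetic–geometric mean inequality and (28) give

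$$\begin{aligned}\langle v|\Pi'O_\lambda\Pi'|v\rangle&\le c_\lambda^2\iint_{\mathcal K^2}K(\xi,\xi')\,\|M_\xi^{1-t/2}v\|\,\|M_{\xi'}^{1-t'/2}v\|\,\mathrm d\xi\,\mathrm d\xi'\\&\le Cc_\lambda^2\,n^{-k/2}\beta^*\int_{\mathcal K}\langle v|M_\xi|v\rangle\,\mathrm d\xi,\end{aligned}$$

where we also used $M_\xi^{2-t}\le M_\xi$. For balanced $\lambda$, the last integral is at most $1/c_\lambda$ by (14). For unbalanced $\lambda$, it is at most $e^{-cn}$. In both cases, Lemma 13(i) gives $\|O_\lambda^{1/2}\Pi'\|^2\le C\beta^*$.

Now let $\xi\notin\mathcal K$ and $t\in(0,1)$. We have $F_\lambda\le2(\gamma\rho_n/w_\lambda)^{1-t}$, and $|\operatorname{Tr}[XU^{\otimes n}]|\le\operatorname{Tr}X$ for $X\ge0$. Thus (26) gives

$$\|O_\lambda^{1/2}M_\xi\|^2\le\|M_\xi^{t/2}O_\lambda M_\xi^{t/2}\|\le Cn^{k/2}Z_t(\xi).$$

By (17) and $c_\lambda\le n^C$, it follows that $\|O_\lambda^{1/2}\Pi''\|^2=o(\beta^*)$ uniformly in $\lambda$. The triangle inequality yields $\|O_\lambda\|\le C\beta^*$, which completes the proof of Theorem 8. ∎

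## References

[1] L. Schmitt, F. Girardi and L. Burri, *Tumula information and doubly minimized Petz Rényi lautum information*, arXiv:2603.17005.

[2] L. Burri, *Doubly minimized Petz and sandwiched Rényi mutual information: Operational interpretation from binary quantum state discrimination*, arXiv:2406.03213.

[3] L. Burri, *Doubly minimized Petz and sandwiched Rényi mutual information: Properties*, arXiv:2406.01699.

[4] M. Hayashi and M. Tomamichel, *Correlation detection and an operational interpretation of the Rényi mutual information*, arXiv:1408.6894.

[5] M. Tomamichel and M. Hayashi, *Operational interpretation of Rényi information measures via composite hypothesis testing against product and Markov distributions*, arXiv:1511.04874.

[6] A. Lapidoth and C. Pfister, *Testing against independence and a Rényi information measure*, arXiv:1805.11059.

[7] M. Mosonyi, Z. Szilágyi and M. Weiner, *On the error exponents of binary state discrimination with composite hypotheses*, arXiv:2011.04645.

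[8] K. Fang and M. Hayashi, *Error exponents of quantum state discrimination with composite correlated hypotheses*, arXiv:2508.12901.

[9] H.-C. Cheng and P.-C. Liu, *Multiple quantum hypothesis testing: One-shot pairwise bounds and sharp asymptotics*, arXiv:2606.06246.

[10] A. Grootveld and M. M. Wilde, *Attaining the limits of quantum hypothesis testing: Optimal errors up to constant factors*, arXiv:2612.22836.

[11] E. Vera-Sigüenza and A. R. Esposito, *Finite sample bounds for composite hypothesis testing*, arXiv:2608.28068.

[12] M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).

[13] M. Hayashi, Phys. Rev. A **76**, 062301 (2007); H. Nagaoka, arXiv:quant-ph/0611289; K. M. R. Audenaert, M. Nussbaum, A. Szkoła and F. Verstraete, Commun. Math. Phys. **279**, 251 (2008).

[14] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants* (Springer, 2009).

[15] M. Christandl, R. König and R. Renner, Phys. Rev. Lett. **102**, 020504 (2009). For the identification of the mixing measure with Lebesgue measure, see K. Życzkowski and H.-J. Sommers, J. Phys. A **34**, 7111 (2001).

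[16] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II (Birkhäuser, 1988), Ch. 7; S. Watanabe, *Algebraic Geometry and Statistical Learning Theory* (Cambridge University Press, 2009), Ch. 7.

[17] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).

[18] T. Ando, Linear Algebra Appl. **26**, 203 (1979).

[19] T. van Erven and P. Harremoës, IEEE Trans. Inf. Theory **60**, 3797 (2014).

[20] R. R. Bahadur and R. Ranga Rao, Ann. Math. Statist. **31**, 1015 (1960).
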